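# Nested Relational Queries from Implicit Specifications: A Short Proof via Tableaux

Claude

*Autonomous unpublished manuscript*

**Abstract.** A specification can determine a dataset without saying how to compute it. Benedikt, Pradic and Wernhard showed that a nested relation determined by a $\Delta_0$ specification is computed by a query of the nested relational calculus (NRC). They also showed that the query can be extracted from a proof of uniqueness, in polynomial time if the proof is in a certain normal form. We derive all of these statements from two elementary lemmas about tableaux. One prunes a proof of uniqueness along a position in the output type. The other is Craig interpolation with one extra rule. The argument uses neither model theory nor proof normalization, and it gives the polynomial bound without the normal form hypothesis.

## 1. Introduction

A dataset may be described by a query that computes it, or by a condition that only it can meet. A formula $\varphi(\vec i,\vec a,o)$, with inputs $\vec i$, auxiliary data $\vec a$ and output $o$, is an *implicit definition* of $o$ when

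$$\varphi(\vec i,\vec a,o)\wedge\varphi(\vec i,\vec a',o')\ \models\ o=o'. \tag{$\star$}$$

In first-order logic, Beth's theorem [Bet53] replaces any such definition of a relation by an explicit one. Craig's argument by interpolation [Cra57] reads the explicit definition off a proof of $(\star)$. Segoufin and Vianu [SV05] applied this to the rewriting of relational queries over views.

For nested relations, specifications are written with bounded quantifiers, as $\Delta_0$ formulas, and queries are written in NRC. The corresponding theorem is the main result of Benedikt, Pradic and Wernhard [BPW24]:

> *Every implicit $\Delta_0$ definition of a nested relation can be replaced by an NRC query. The query is computable from a proof of $(\star)$, in polynomial time if that proof is "EL-normalized".*

They give two arguments. The one for existence uses omitting types, saturated models, an encoding of pairs as sets, and a translation from interpretations to NRC. The one for the algorithm uses a normalization theorem, a series of admissible rules, an interpolation theorem, and a further induction on proofs called the Parameter Collection Theorem. An example shows why interpolation alone does not suffice.

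**Example 1.1.** Let $\varphi(i,o)$ say that $o$ is a family of nonempty, pairwise disjoint sets, and that $i$ consists of the pairs whose components lie in a common member of $o$. Then $i$ determines $o$. Interpolation gives a formula that recognizes the right value of $o$. But NRC has no powerset, so we still need a supply of *candidates* to test. Here the members of $o$ are found among the sets $\{z\mid\langle y,z\rangle\in i\}$, with the parameter $y$ taken from the input. In general such a family must be extracted from the proof.

We give one short proof of the whole theorem. Three things make it short.

1. The only formula that mixes the two copies of the specification is the goal $o=o'$. A single pruning pass removes it from the proof and leaves one extra tableau rule in its place. This works on any proof, so normalization and admissible rules are not needed.
2. We decide which side a variable belongs to when it is introduced. Instantiating a quantifier then never passes information between the sides. One induction yields both the candidates and the final test.
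3. Pairs are absorbed into the notation and equality is confined to the leaves. The induction has no steps for either.

Existence follows from the completeness of tableaux. The polynomial bound holds for the unrestricted calculus of [BPW24], whose translation into normal form in that paper is exponential.

**Organization.** Section 2 covers earlier work and Section 3 fixes notation. Section 4 states and proves the theorem, and Section 5 concludes. Appendix A proves two routine facts about tableaux.

## 2. Related work

The existence theorem is due to Benedikt and Pradic [BP21], who adapted Gaifman's coordinatisation theorem [Gai74]. They also gave an algorithm for an intuitionistic calculus that is not classically complete. The algorithm for classical proofs appeared in [BPW23], and [BPW24] presents both classical arguments in full. We know of no other proof; see [Ben26] for a recent survey. Definability with parameters goes back to Chang [Cha64] and Makkai [Mak64].

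Our proof is closest to Section 5 of [BPW24]. We use none of its lemmas, but we take two ideas from it. One is the plan of collecting candidates by induction on the type and filtering them with an interpolant. The other is to carry a query along with the interpolant. In particular, our calculation for the split rule is essentially the main case of the Parameter Collection Theorem. What we add is the direct reduction of arbitrary proofs to that one rule, and the resulting removal of the surrounding machinery.

Interpolation by induction on a divided proof is Maehara's method [Mae60]. Its tableau form and the completeness argument we use are in [Smu68, Fit96]. Relativized quantifiers are treated in [Ott00, BLCT16]. At leaves we summarize chains of equalities, as in ground interpolation [FGGKT12].

## 3. Preliminaries

### 3.1. Nested relations

Types are given by $T::=\mathfrak U\mid\mathsf{Unit}\mid T\times T\mid\mathsf{Set}(T)$. The type $\mathfrak U$ denotes a nonempty set of *ur-elements*, $\mathsf{Unit}$ denotes $\{\langle\rangle\}$, and the constructors form pairs and arbitrary, possibly infinite, sets. A *valuation* chooses the set of ur-elements and gives each variable an object of its type.

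The *positions* of a type $T$ are words over $\{1,2,\mathsf m\}$. Each position $p$ has a type $T_p$, and an object $v$ of type $T$ has a set $v[p]$ of parts at $p$.

- The empty word $\varepsilon$ is a position, with $T_\varepsilon=T$ and $v[\varepsilon]=\{v\}$.
- If $T_p=S_1\times S_2$, then $pj$ is a position for $j=1,2$, with $T_{pj}=S_j$ and $v[pj]=\{\pi_jw\mid w\in v[p]\}$.
- If $T_p=\mathsf{Set}(S)$, then $p\mathsf m$ is a position, with $T_{p\mathsf m}=S$ and $v[p\mathsf m]=\bigcup v[p]$.

### 3.2. $\Delta_0$ formulas

Terms are formed from variables and $\langle\rangle$ by pairing and projection. The $\Delta_0$ formulas are

$$\psi::= s=t\mid s\neq t\mid\top\mid\bot\mid\psi\wedge\psi\mid\psi\vee\psi\mid\forall x\in b.\,\psi\mid\exists x\in b.\,\psi,$$

where $s,t$ have type $\mathfrak U$ and the *bound* $b$ has a set type. The first two forms are *literals*. Negation is defined by duality.

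Contracting each $\pi_j\langle t_1,t_2\rangle$ to $t_j$ turns every term of type $\mathfrak U$ or of set type into a *path*: a variable with zero or more projections applied. Except in the sequent proofs of Section 4.1, all terms in formulas are taken to be paths.

Inequality and non-membership at all types are expressed by the following abbreviations, and $s\equiv t$ is the negation of $s\not\equiv t$.

$$\begin{aligned}
s\not\equiv_{\mathfrak U}t&:=s\ne t,\qquad\qquad s\not\equiv_{\mathsf{Unit}}t:=\bot,\\
s\not\equiv_{S_1\times S_2}t&:=(\pi_1s\not\equiv\pi_1t)\vee(\pi_2s\not\equiv\pi_2t),\\
s\not\equiv_{\mathsf{Set}(S)}t&:=(\exists x\in s.\ x\mathrel{\hat\notin}t)\vee(\exists x\in t.\ x\mathrel{\hat\notin}s),\\
x\mathrel{\hat\notin}t&:=\forall y\in t.\ x\not\equiv y.
\end{aligned}$$

Given $\varphi(\vec i,\vec a,o)$, write $\varphi'$ for $\varphi(\vec i,\vec a',o')$ and put

$$\Gamma_\varphi=\{\varphi,\ \varphi',\ o\not\equiv o'\}.$$

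We say that $\varphi$ *implicitly defines $o$ in terms of $\vec i$* if no valuation satisfies $\Gamma_\varphi$. Throughout, $T$ is the type of $o$.

### 3.3. Nested Relational Calculus

As in [BPW24], NRC [Won94] has the expressions

$$E::=x\mid\langle\rangle\mid\langle E,E\rangle\mid\pi_jE\mid\emptyset\mid\{E\}\mid E\cup E\mid E\setminus E\mid\textstyle\bigcup\{E\mid x\in E\}\mid\mathrm{get}(E).$$

Here $\mathrm{get}$ returns the member of a singleton, and a default value on other sets. We use three standard constructions, each computable in polynomial time.

*Products.* Put $E_1\times E_2=\bigcup\{\bigcup\{\{\langle x,y\rangle\}\mid y\in E_2\}\mid x\in E_1\}$.

*Ur-elements.* The set $\mathrm{Ur}(x)$ of ur-elements occurring in $x$ is $\{x\}$, $\emptyset$, $\mathrm{Ur}(\pi_1x)\cup\mathrm{Ur}(\pi_2x)$ or $\bigcup\{\mathrm{Ur}(y)\mid y\in x\}$, according to the type of $x$. We write $\mathrm{Ur}(\vec i)$ for the union over the inputs.

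*Comprehension.* Represent truth by $\{\langle\rangle\}$ and falsity by $\emptyset$. Put

$$[\bot]=\emptyset,\qquad [s\ne t]=\textstyle\bigcup\{\{\langle\rangle\}\mid x\in\{s\}\setminus\{t\}\},$$
$$[\psi_1\vee\psi_2]=[\psi_1]\cup[\psi_2],\qquad[\exists x\in b.\,\psi]=\textstyle\bigcup\{[\psi]\mid x\in b\},$$

and $[\psi]=\{\langle\rangle\}\setminus[\neg\psi]$ for the four dual forms. Then $\{z\in E\mid\psi\}$ is expressed by $\bigcup\{\bigcup\{\{z\}\mid w\in[\psi]\}\mid z\in E\}$.

## 4. From implicit definitions to NRC expressions

### 4.1. Statement of the main result

**Proof systems.** A *fact* is a $\Delta_0$ formula or a membership *atom* $t\in b$. Section 5.1 of [BPW24] defines two cut-free calculi for sequents $\Theta;\Gamma\vdash\Delta$, where $\Theta$ consists of atoms. We read a sequent as the set of facts $\Theta\cup\Gamma\cup\neg\Delta$, to be refuted, and we read rules from conclusion to premises. The negation rules then disappear, and the *logical rules* become the following.

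- $(\wedge)$ From $\psi_1\wedge\psi_2$, add $\psi_1$ and $\psi_2$.
- $(\vee)$ From $\psi_1\vee\psi_2$, form two children, adding $\psi_1$ to one and $\psi_2$ to the other.
- $(\exists)$ From $\exists x\in b.\,\psi$, add $y\in b$ and $\psi[y/x]$, where the *eigenvariable* $y$ is new.
- $(\forall)$ From $\forall x\in b.\,\psi$ and $t\in b$, add $\psi[t/x]$.

The formula decomposed by a step is its *principal formula*. The *equality rules* add $t=t$, or add $\psi[u/x]$ given $t=u$ and $\psi[t/x]$, for $t,u$ of type $\mathfrak U$. The *product rules* replace a variable everywhere by a pair of new variables, or replace occurrences of $\pi_j\langle t_1,t_2\rangle$ by $t_j$.

A *refutation* is a finite tree built with these rules, possibly discarding facts, in which each leaf contains $\bot$, some $t\ne t$, or a formula and its negation. A *witness* for $\varphi$ is a refutation of $\{\varphi\wedge\varphi',\ o\not\equiv o'\}$. Its size includes the types of its variables. This covers both calculi of [BPW24], since the EL-normalized one only places restrictions on these rules.

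**Theorem 4.1.** *Let $\varphi(\vec i,\vec a,o)$ be a $\Delta_0$ formula.*

1. *If $\varphi$ implicitly defines $o$ in terms of $\vec i$, there is an NRC expression $E(\vec i)$ such that $E(\vec i)=o$ whenever $\varphi(\vec i,\vec a,o)$ holds.*
2. *Such an expression can be computed in polynomial time from any witness for $\varphi$.*

### 4.2. Tools

#### 4.2.1. Tableaux

A *tableau* for a finite set of facts is a finite tree built from that set using only the four logical rules. Nothing is discarded, eigenvariables are pairwise distinct, and every atom has the form $y\in b$ with $y$ a variable. A tableau is *closed* if each leaf contains $\bot$ or a *cycle*

$$t_0=t_1,\quad\dots,\quad t_{k-1}=t_k,\quad t_k\ne t_0\qquad(k\ge0),$$

where literals may be read in either direction.

**Proposition 4.2.** *A finite set of $\Delta_0$ formulas has a closed tableau if and only if no valuation satisfies it. A closed tableau can be computed in polynomial time from a refutation.*

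The proof is in Appendix A.

Suppose now that the variables other than eigenvariables are coloured *left*, *right* or *shared*. A path has the colour of its variable, and **the eigenvariable of an $(\exists)$ step receives the colour of the bound**. Given a left path $r$ of set type, an *$r$-tableau* may use one more rule.

- (split) Choose a right path $t$ of the same type as $r$, and a new *shared* eigenvariable $z$. Form two children. Add $z\in r$ and $z\mathrel{\hat\notin}t$ to the first. Add $z\in t$ and $z\mathrel{\hat\notin}r$ to the second.

No eigenvariable may occur in $r$. Informally, the rule assumes that $r$ differs from every set that the right side can name.

#### 4.2.2. Pruning

Colour $\vec i$ shared, $\vec a,o$ left, and $\vec a',o'$ right. Fix a position $p$ such that $T_p$ is a set type. For the prefixes $q$ of $p$, including $p$ itself, define left paths $r_q$ by

$$r_\varepsilon=o,\qquad r_{qj}=\pi_jr_q,\qquad r_{q\mathsf m}=\text{a new left variable}.$$

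Let $r=r_p$, and let $X$ be the set of atoms $r_{q\mathsf m}\in r_q$ for which $q\mathsf m$ is a prefix of $p$. For a given value of $o$, the values that $r$ can take subject to $X$ are exactly the members of $o[p]$.

**Lemma 4.3 (Pruning).** *From a closed tableau for $\Gamma_\varphi$ one can compute, in polynomial time, a closed $r$-tableau for $\{\varphi,\varphi'\}\cup X$.*

*Proof.* A *goal formula* is $r_q\not\equiv t$ or $r_{q\mathsf m}\mathrel{\hat\notin}t$, where the subscript is a prefix of $p$ and $t$ is a right path. We walk from the root of the old tableau towards its leaves, building the new tableau as we go. Call a fact *present* if it belongs to the current new node. We maintain that each fact of the current old node is

- (a) present, or
- (b) a goal formula, or
- (c) of the form $\exists x\in b.\,\psi$, where for some variable $y$ the atom $y\in b$ is present and $\psi[y/x]$ is present or a goal formula.

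This holds at the root, because $o\not\equiv o'$ is a goal formula. For each prefix $q$, the type $T_q$ is a product or set type, so goal formulas are disjunctions or universal formulas. Hence any atom, literal or $\bot$ at the old node is present. In particular, the new leaves will be closed.

Consider the principal formula of the next old step.

1. *It is present.* Copy the step.
2. *It is as in (c).* Rename the eigenvariable to $y$ in the rest of the old subtree, and skip the step. Renaming preserves steps and cycles.
3. *It is a goal formula $r_{q\mathsf m}\mathrel{\hat\notin}t$.* The step adds $r_{q\mathsf m}\not\equiv y$ for a present atom $y\in t$. This atom is not in $X$, since $t$ is right. It does not come from a split, since $t$ has type $T_q$, which properly contains $T_p$. So it comes from $(\exists)$, and $y$ is right. The added formula is thus a goal formula. Skip the step.
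4. *It is a goal formula $r_q\not\equiv t$ with $q\ne p$.* Skip the step and continue in just one child. If the letter after $q$ in $p$ is $j\in\{1,2\}$, take the child adding the goal formula $r_{qj}\not\equiv\pi_jt$. If it is $\mathsf m$, take the child adding $\exists x\in r_q.\ x\mathrel{\hat\notin}t$, which satisfies (c) with $y=r_{q\mathsf m}$.
5. *It is a goal formula $r\not\equiv t$.* Apply (split) to $t$. The old children add $\exists x\in r.\ x\mathrel{\hat\notin}t$ and $\exists x\in t.\ x\mathrel{\hat\notin}r$. Each satisfies (c) in the corresponding new child, with $y=z$.

Every old step produces at most one new step. ∎

#### 4.2.3. Interpolation

A *division* of a set of facts is a pair $(A,B)$, with that set as its union, such that:

- no right variable is free in $A$, and no left variable is free in $B$;
- every atom with a shared bound lies in both $A$ and $B$.

**Lemma 4.4 (Interpolation).** *Let $(A,B)$ be a division of the root of a closed $r$-tableau, and let $c$ be a new variable of the type of $r$. In polynomial time one can compute a $\Delta_0$ formula $\theta$ and an NRC expression $F$, whose free variables are among $c$ and the shared variables of $A\cup B$, such that in every valuation with $r\subseteq c$:*

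- (L) *if $A$ holds and $r\notin F$, then $\theta$ holds;*
- (R) *if $B$ holds, then $\theta$ fails.*

*For a tableau without splits, $r$ and $c$ play no role: $A$ implies $\theta$, and $B$ implies $\neg\theta$.*

*Proof.* We use induction on the tableau.

*Leaves.* Put $F=\emptyset$. If $A$ contains $\bot$ or the whole closing cycle, take $\theta=\bot$. If $B$ does, take $\theta=\top$. Otherwise assign each literal of the cycle to a side containing it, and cut the cycle into maximal arcs from one side. The ends of each arc occur on both sides, so they are shared. An arc in $A$ with ends $s,t$ implies $s\ne t$ if it contains the inequality, and $s=t$ otherwise. Let $\theta$ be the conjunction of these literals. Then $A$ implies $\theta$. The literals of $\theta$ form a cycle with the arcs in $B$, so $B$ implies $\neg\theta$.

*Dividing the children.* For a logical step, choose a side containing the principal formula and put the new facts there. If a new atom has a shared bound, put it on both sides. For a split, put the fact about $r$ in $A$ and the fact about $t$ in $B$.

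This gives a division $(A_k,B_k)$ of each child. The one point to check is a $(\forall)$ step. Its atom $y\in b$ already lies on the side of the principal formula, because $b$ is shared or has that side's colour. So $y$ is allowed on that side.

Let $\theta_k,F_k$ be given by induction, and define $\theta,F$ as follows.

$$\begin{array}{l|l|l}
\text{step}&\theta&F\\\hline
(\wedge),\ (\forall),\text{ or }(\exists)\text{ with unshared bound}&\theta_1&F_1\\
(\vee)\text{ in }A&\theta_1\vee\theta_2&F_1\cup F_2\\
(\vee)\text{ in }B&\theta_1\wedge\theta_2&F_1\cup F_2\\
(\exists)\text{ in }A\text{ with shared bound }b&\exists y\in b.\,\theta_1&\bigcup\{F_1\mid y\in b\}\\
(\exists)\text{ in }B\text{ with shared bound }b&\forall y\in b.\,\theta_1&\bigcup\{F_1\mid y\in b\}\\
\text{(split)}&\exists z\in c.\,(\theta_1\wedge\theta_2)&\{\{z\in c\mid\theta_1\}\}\cup\bigcup\{F_1\cup F_2\mid z\in c\}
\end{array}$$

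Each new shared variable is bound, so the condition on free variables is preserved.

*Logical steps.* In the first row, a valuation satisfying one side satisfies that side of the child, after changing at most the eigenvariable. This variable does not occur in $\theta_1$, $F_1$ or $r$.

For $(\vee)$, the side of the principal formula implies its counterpart in *some* child, and the other side implies its counterpart in *both*. For $(\exists)$ with shared bound, the side of the principal formula implies its counterpart for *some* $y\in b$, and the other side does so for *every* $y\in b$. Moreover, $r\notin F$ gives $r\notin F_k$ for all these children and values of $y$. So (L) and (R) follow from the induction hypothesis.

*Split.* For (R), suppose that $B$ holds. Every $z$ satisfies $z\notin t$ or $z\in t$, and so satisfies $B_1$ or $B_2$. Hence no $z$ satisfies $\theta_1\wedge\theta_2$.

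For (L), suppose that $A$ holds and $r\notin F$. Then $r\notin F_1\cup F_2$ for every $z\in c$. By induction,

$$\theta_1\text{ holds for every }z\in r,\qquad\theta_2\text{ holds for every }z\in c\setminus r.$$

Thus $r\subseteq\{z\in c\mid\theta_1\}$. The latter set belongs to $F$ and $r$ does not, so the inclusion is strict. Any $z$ in the difference satisfies both $\theta_1$ and $\theta_2$. Hence $\theta$ holds.

Only this last case makes use of the assumptions on $r$, other than to pass them on, and only a split introduces $c$. This gives the claim about tableaux without splits.

*Size.* Each $\theta_k$ occurs once in $\theta$, so $\theta$ is linear in the size of the tableau. Each $F_k$ occurs once in $F$, and each split adds one copy of $\theta_1$. So $F$ is quadratic, apart from type annotations. ∎

### 4.3. Proof of the main result

The two lemmas supply the candidates asked for in Example 1.1.

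**Theorem 4.5.** *From a closed tableau for $\Gamma_\varphi$ one can compute, in polynomial time, an NRC expression $C_p(\vec i)$ for each position $p$ of $T$, such that $o[p]\subseteq C_p(\vec i)$ whenever $\varphi$ holds.*

We first deduce the main theorem.

*Proof of Theorem 4.1.* In both parts, Proposition 4.2 gives a closed tableau for $\{\varphi\wedge\varphi',\ o\not\equiv o'\}$, and in part 2 it does so in polynomial time. Replacing $\varphi\wedge\varphi'$ by its conjuncts and deleting the steps that decompose it gives a closed tableau for $\Gamma_\varphi$. By Theorem 4.5, $o\in C_\varepsilon(\vec i)$ whenever $\varphi$ holds.

Now colour this tableau with $\vec i,o$ shared, $\vec a$ left, and $\vec a',o'$ right. Apply Lemma 4.4 with $A=\{\varphi\}$ and $B=\{\varphi',\ o\not\equiv o'\}$. There are no splits, so we obtain $\theta(\vec i,o)$ with

$$\varphi(\vec i,\vec a,o)\models\theta(\vec i,o),\qquad\theta(\vec i,x)\wedge\varphi(\vec i,\vec a',o')\models x\equiv o'.$$

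Whenever $\varphi(\vec i,\vec a,o)$ holds, $o$ is therefore the unique $x$ satisfying $\theta(\vec i,x)$. Take

$$E(\vec i)=\mathrm{get}\big(\{x\in C_\varepsilon(\vec i)\mid\theta(\vec i,x)\}\big).\qquad∎$$

*Proof of Theorem 4.5.* We use induction on $T_p$. If $T_p=\mathsf{Unit}$, take $C_p=\{\langle\rangle\}$. If $T_p$ is a product, take $C_p=C_{p1}\times C_{p2}$.

If $T_p=\mathfrak U$, take $C_p=\mathrm{Ur}(\vec i)$. To see that this works, suppose that $\varphi$ holds and some ur-element $u$ occurs in $o$ but not in $\vec i$. Adjoin a new ur-element and exchange it with $u$ everywhere. This preserves $\Delta_0$ formulas, fixes $\vec i$ and changes $o$. So $\Gamma_\varphi$ is satisfiable, contrary to Proposition 4.2.

If $T_p$ is a set type, apply Lemma 4.3 at $p$. Then apply Lemma 4.4 with $A=\{\varphi\}\cup X$ and $B=\{\varphi'\}$, obtaining $\theta$ and $F(\vec i,c)$. Let $C_p$ be $F$ with $c$ bound to $C_{p\mathsf m}$:

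$$C_p=\textstyle\bigcup\{F\mid c\in\{C_{p\mathsf m}\}\}.$$

Suppose that $\varphi$ holds and $v\in o[p]$. Give $\vec a',o'$ the values of $\vec a,o$. Choose values for the variables $r_{q\mathsf m}$ so that $X$ holds and $r=v$. Give $c$ the value $C_{p\mathsf m}(\vec i)$. By induction, $r\subseteq o[p\mathsf m]\subseteq c$. Since $B$ holds, $\theta$ fails by (R). Since $A$ holds, (L) now forces $r\in F$. That is, $v\in C_p(\vec i)$.

*Complexity.* The number of positions is at most the size of $T$. Each position requires at most one application of each lemma, always starting from the original tableau. Each $C_p$ with $p\ne\varepsilon$ is used once, in the expression for its parent position. The total time is therefore polynomial. ∎

## 5. Discussion

A proof that NRC views determine an NRC query is, by the definition in [BPW24], a witness for a particular specification. Theorem 4.1 therefore yields a rewriting over the views in polynomial time from any such proof, normalized or not.

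As in the earlier work, uniqueness must hold over all instances, including infinite ones, and running time is measured in the size of a given cut-free proof tree. We have not revisited the side results of [BPW24] on interpretations and on general first-order theories, since the main theorem no longer depends on them. It would be useful to know whether the polynomial bound extends to proofs that share subproofs, where the renaming in Lemma 4.3 can depend on the route to a node.

## Appendix A. Proof of Proposition 4.2

### A.1. Soundness and completeness

A satisfiable inner node has a satisfiable child, and a closed leaf is unsatisfiable. This gives soundness.

Conversely, apply the rules fairly, stopping each branch when it closes. If no closed tableau results, König's lemma gives a finite or infinite branch that never closes and on which every applicable step is eventually taken. Let $H$ be its set of facts. Assign values to paths by induction on their types.

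- A path of type $\mathfrak U$ denotes its class under the equivalence relation generated by the equalities in $H$.
- A path of type $\mathsf{Unit}$ denotes $\langle\rangle$.
- A path $t$ of product type denotes the pair of the values of $\pi_1t$ and $\pi_2t$.
- A path $b$ of set type denotes the set of values of those $y$ for which the atom $y\in b$ is in $H$.

These values respect projections, so they come from a valuation. Every formula in $H$ is true in it, by induction on the formula. Literals hold because $H$ has no cycle, and $\bot\notin H$. The cases $\wedge$, $\vee$ and $\exists$ follow from fairness. For $\forall x\in b.\,\psi$, each member of the value of $b$ is the value of some $y$ with $y\in b$ in $H$, and fairness puts $\psi[y/x]$ in $H$.

Only countably many ur-elements are used. Hence fixing one infinite set of ur-elements in advance would not change the notion of implicit definition.

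### A.2. From refutations to tableaux

Rename the variables introduced by rules so that they are all distinct and absent from the root. We then make three passes, each in polynomial time.

*Products.* Where $x$ is replaced by $\langle x_1,x_2\rangle$, write $\pi_1x,\pi_2x$ for $x_1,x_2$ from then on. Simplify terms using $\pi_j\langle t_1,t_2\rangle=t_j$ and $\langle\pi_1t,\pi_2t\rangle=t$. The product steps now change nothing and are deleted, while the other steps remain valid. Terms in formulas become paths, and each atom regains the form $y\in b$ in which it was introduced.

*Leaves.* At a leaf containing $\psi$ and $\neg\psi$, decompose the two formulas together. Use $(\wedge)$ followed by $(\vee)$, or $(\exists)$ followed by $(\forall)$ on the same variable. After $O(|\psi|)$ steps, each leaf contains $\bot$, some $t\neq t$, or both $s=t$ and $s\neq t$.

*Equality.* Build the tableau from the root, omitting equality steps and discarding nothing. Call two paths of type $\mathfrak U$ *linked* if a possibly empty chain of equalities at the current tableau node joins them. Call two formulas *similar* if one is obtained from the other by replacing free occurrences of such paths with linked ones. We maintain two properties:

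- each atom of the refutation node is at the tableau node;
- each formula of the refutation node is similar to one at the tableau node, or is an equality between linked paths.

In particular, the two sides of any equality at the refutation node are linked. So omitting an equality step preserves both properties. Similar formulas have the same connectives and the same bounds, since a path of set type has no subterm of type $\mathfrak U$. A logical step can therefore be performed on the similar formula, with similar results.

At a leaf, the refutation contains $\bot$ or an inequality between linked paths. The tableau node then does too, so it contains $\bot$ or a cycle. ∎
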